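# Binding of two Bose-Bose droplets by an alternating Josephson current

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two distant Bose-Bose droplets in the three-dimensional, two-component extended Gross-Pitaevskii equation. If $\varepsilon$ is the overlap of their tails, a slow collision lasts a time of order $\varepsilon^{-1/2}$. We prove that Josephson-junction equations govern the droplets, for arbitrary relative phases, up to times of order almost $\varepsilon^{-1}$. This is long enough to determine the mean force produced by an alternating Josephson current. The force, previously described as repulsive, attracts at large distances whenever $N|d\mu/dN|>2|\mu|$. Close to this threshold its potential has a minimum. We prove that two droplets can then form a molecule in free space, which survives an arbitrarily large number of vibration periods.

## I. Introduction

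Quantum fluctuations can arrest the collapse of an attractive Bose mixture and turn it into a dilute liquid [1]. Droplets of this liquid have been produced [2] and made to collide [3]. Each component of a droplet has a phase, so two droplets with overlapping tails form a Josephson junction that is free to move.

Pylak, Gampel, Płodzień and Gajda [4] described this junction by a phase-dependent potential and by equations for the zero-energy modes. They assumed that no Bogoliubov quasiparticles are excited, obtained the coupling of unequal droplets by comparison with numerics, and tested the model against simulations. For unequal droplets, whose relative phase rotates, they predicted a repulsive ponderomotive force.

Related results exist for solitons. Zhu and Yang [5] derived formal equations for two one-dimensional solitary waves by the method of Karpman and Solov'ev [6]. Besley, Miller and Akhmediev [7] found a mean force of either sign in one dimension, near the integrable limit. Malomed [8] obtained the interaction potential in higher dimensions and found the orbiting pairs to be unstable. Metastable rings of droplets have been seen in simulations [9], as have dimers of touching droplets in a three-component mixture [10].

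Error bounds are harder to obtain. The stability theorem of Martel, Merle and Tsai [11] needs large relative speeds. Holmer and Lin [12] justified the effective equations on the collision time scale for the one-dimensional cubic equation with even or odd data. They identified the Lyapunov functional as the main obstacle to removing this symmetry. Moutinho [13] described a complete one-dimensional collision of equal solitons with opposite phases.

Here we prove three results for the symmetric mixture simulated in Ref. [4].

1. The junction equations hold with no symmetry of the initial data, for almost the square of the collision time. The proof uses the number of quasiparticles as a Lyapunov functional.
2. The ponderomotive potential contains two terms absent from Ref. [4]. One reverses the force between small droplets, and the other locks the two relative phases together.
3. Two droplets can form a long-lived molecule without a trap, a drive or rotation.

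Section II collects the properties of one droplet. Sections III and IV introduce the two-droplet states and their interaction. The first result is proved in Sec. V and the other two in Sec. VI. Section VII discusses their limits.

## II. Extended Gross-Pitaevskii equations

We take equal masses and $g_{11}=g_{22}$. In the units of Refs. [1,4], the extended Gross-Pitaevskii (eGP) equation for $\Psi=(\Psi_1,\Psi_2)$ is

$$
i\partial_t\Psi=-\tfrac12\nabla^2\Psi+f(\Psi),\qquad f_j=\frac{\partial\mathcal E}{\partial n_j}\Psi_j, \tag{1}
$$

$$
\mathcal E=\frac G2(n_1-n_2)^2-\frac34(n_1+n_2)^2+2\Big(\frac{n_1+n_2}{2}\Big)^{5/2},
$$

with $n_j=|\Psi_j|^2$ and $G>0$. Thus $f$ is a homogeneous cubic polynomial plus a multiple of $|\Psi|^3\Psi$, and is of class $C^3$.

Equation (1) is well posed in $H^1$ and conserves both atom numbers, momentum and energy [14]. Since $\mathcal E\ge-(n_1+n_2)/2$, solutions are global and bounded in $H^1$. We write $\langle g,h\rangle=\mathrm{Re}\int\bar g\cdot h$, and $\|\cdot\|_p$ for the $L^p$ norm, omitting $p=2$.

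A balanced droplet with chemical potential $\mu=-\lambda^2/2$ has the profile $(q,q)$, where

$$
\tfrac12(-\nabla^2+\lambda^2)q=3q^3-\tfrac52q^4. \tag{2}
$$

Its atom number is $N(\lambda)=2\|q\|^2$. Define

$$
L_-=\tfrac12(-\nabla^2+\lambda^2)-3q^2+\tfrac52q^3,\qquad
L_+=\tfrac12(-\nabla^2+\lambda^2)-9q^2+10q^3 .
$$

We use the following results of Lewin and Rota Nodari [15, Sec. 3], rescaled to our units.

* For $0<\lambda<1$, Eq. (2) has a unique positive, radial, decaying solution. The kernels of $L_-$ and $L_+$ are spanned by $q$ and by the components of $\nabla q$, respectively.
* $N(\lambda)$ is analytic and diverges as $\lambda\to0$. As $\lambda\to1$, $N\sim C(1-\lambda)^{-3}$ and $N'\sim3C(1-\lambda)^{-4}$.

By uniqueness, $q$ minimizes the kinetic energy under a single constraint [16]. Hence $L_+$ has exactly one negative eigenvalue.

We call $\lambda$ *stable* if $N'(\lambda)>0$. For stable $\lambda$ we put $L_H=L_-+4Gq^2$ and define positive numbers $\sigma,\sigma_H$ by

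$$
\sigma^2=N\Big|\frac{d\mu}{dN}\Big|=\frac{\lambda N}{N'},\qquad
\sigma_H^2=\frac{N}{4\langle q,L_H^{-1}q\rangle}. \tag{3}
$$

They characterize the soft and hard phase modes of Ref. [4].

**Lemma 1.** *Let $\lambda_0$ be stable and $0<\gamma'<\lambda_0$. For $\mathbf N=(N_1,N_2)$ in a neighborhood $\mathcal O$ of $\frac12N(\lambda_0)(1,1)$ there are real radial stationary profiles $Q(x;\mathbf N)$, with atom numbers $N_j$ and chemical potentials $\mu_j(\mathbf N)$, such that:*

*(a) $Q$ and its derivatives in $x$ and $\mathbf N$ up to third order are $O(e^{-\gamma'|x|})$.*

*(b) If $N_1=N_2$, then $Q=(q,q)$, and the matrix $\partial\mu_i/\partial N_j$ has the eigenvalue $-2\sigma^2/N$ on $(1,1)$ and $2\sigma_H^2/N$ on $(1,-1)$.*

*(c) The real-linear operator $\mathcal L=-\frac12\nabla^2-\mathrm{diag}(\mu_j)+f'(Q)$ satisfies $\langle\xi,\mathcal L\xi\rangle\ge c\|\xi\|_{H^1}^2$ on $\mathcal X\cap H^1$, where*

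$$
\mathcal X=\{\xi\in L^2:\ \mathrm{Re}\,\xi_j\perp Q_j,\ \ \mathrm{Re}\,\xi\perp xQ,\ \ \mathrm{Im}\,\xi\perp\partial_{N_j}Q,\ \ \mathrm{Im}\,\xi\perp\nabla Q\}.
$$

*Proof.* At $Q=(q,q)$, the operator $\mathcal L$ acts as $L_+$ on $\mathrm{Re}(\xi_1+\xi_2)$, as $L_H$ on $\mathrm{Re}(\xi_1-\xi_2)$, and as $L_-$ on the imaginary parts. We have $L_-\ge0$, so $L_H$ is strictly positive. Hence $\mathcal L$ is invertible on real radial functions.

The implicit function theorem in exponentially weighted spaces gives a $C^3$ family parametrized by $(\mu_1,\mu_2)$. Differentiating the stationary equation shows that $\partial N_i/\partial\mu_j$ has the eigenvalues $2\langle q,L_+^{-1}q\rangle=\frac12dN/d\mu<0$ and $2\langle q,L_H^{-1}q\rangle>0$. We may therefore use $\mathbf N$ as the parameter. This gives (b) and, with elliptic regularity, (a).

Since $L_+$ has one negative eigenvalue and $\langle q,L_+^{-1}q\rangle<0$, its form is nonnegative on $q^\perp$ and vanishes there only on the span of $\nabla q$ [17]. The conditions defining $\mathcal X$ remove these null directions and those of $L_-$. The essential spectrum is positive, so (c) holds at $\lambda_0$. It holds nearby by continuity. ∎

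## III. Initial state

Droplet $a\in\{L,R\}$ has ten parameters $z_a=(\mathbf X_a,\mathbf P_a,\theta_{a1},\theta_{a2},\mathbf N_a)$ and the velocity $\mathbf v_a=\mathbf P_a/(N_{a1}+N_{a2})$. The index $b$ always denotes the other droplet. Define

$$
(T_ag)_j(x)=e^{-i\theta_{aj}+i\mathbf v_a\cdot(x-\mathbf X_a)}g_j(x-\mathbf X_a),
$$

$$
W_a=T_aQ(\cdot\,;\mathbf N_a),\qquad W(z)=W_L+W_R .
$$

The relative coordinates are $\mathbf R=\mathbf X_R-\mathbf X_L$ and $\phi_j=\theta_{Rj}-\theta_{Lj}$.

Fix a stable $\lambda_0$ and $0<\gamma<\gamma'<\lambda_0$. For a large distance $\ell$ put $\delta=e^{-\gamma\ell}$. We call $z=(z_L,z_R)$ *admissible* if

$$
\mathbf N_a\in\mathcal O,\qquad R>\ell,\qquad |\mathbf v_a|<\delta^{1/2}.
$$

The four phases are unrestricted. We consider initial states with

$$
\|\Psi(0)-W(z_0)\|\le\delta,\qquad\|\Psi(0)\|_{H^1}\le C_0, \tag{4}
$$

where $z_0$ is admissible and $C_0$ is fixed.

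An isolated droplet moves with constant $\mathbf P_a$ and $\mathbf N_a$, with $\dot{\mathbf X}_a=\mathbf v_a$ and $\dot\theta_{aj}=\mu_{aj}-v_a^2/2$. Let $D$ be the derivative along this free motion of both droplets, and let $V_a=f'(W_a)$. Galilean invariance gives

$$
iDW_a=-\tfrac12\nabla^2W_a+f(W_a),\qquad
T_a^{-1}\big(iD+\tfrac12\nabla^2-V_a\big)T_a=iD-\mathcal L_a . \tag{5}
$$

## IV. Interaction potential

Following Ref. [12], we assign to each droplet its own interaction energy,

$$
I_a(z)=2\langle f(W_a),W_b\rangle . \tag{6}
$$

It is defined for unequal and moving droplets and has no fitted parameter. Because $f_j(W_a)$ is a real function times $W_{aj}$, it is exactly a linear combination of $\cos\phi_j$ and $\sin\phi_j$. The coefficients depend on $\mathbf R$, the momenta and the atom numbers. By Lemma 1(a), $I_a$ and its derivatives up to third order are $O(\delta)$.

For identical balanced droplets at rest, $I_a=-2(g_0*q)(R)\sum_j\cos\phi_j$, where $g_0$ is the right side of Eq. (2). The Green function of the left side is $e^{-\lambda r}/2\pi r$. Outside a radial source $g$, its field is this function times $\int ge^{\lambda x_1}dx$.

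It follows that $q\sim Ae^{-\lambda r}/r$, with $2\pi A=\int g_0e^{\lambda x_1}dx$. Here $A\neq0$, because $rq$ is a nonzero decaying solution of a radial Schrödinger equation with an exponentially decaying potential.

Likewise, $g_0*q$ is the field of the source $g_0*g_0$, whose weighted integral is $(2\pi A)^2$. Since $g_0=O(e^{-3\lambda r})$, we obtain $I_a=\mathcal U+O(e^{-2\lambda R})$, also after differentiation, where

$$
\mathcal U=-U(R)(\cos\phi_1+\cos\phi_2),\qquad U(R)=4\pi A^2\frac{e^{-\lambda R}}R . \tag{7}
$$

This is the potential of Refs. [4,8].

## V. Two-component Josephson junction equations at long times

**Theorem 1.** *Given $\lambda_0,\gamma,C_0$, one can choose $\mathcal O$ and $c,C>0$ so that the following holds for all large $\ell$. For every initial state (4) there is a $C^1$ curve $z(t)$, with $|z(0)-z_0|\le C\delta$, such that*

$$
\|\Psi(t)-W(z(t))\|\le C\delta \tag{8}
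$$

*for $0\le t\le c/\delta$, as long as $z(t)$ is admissible. On this interval*

$$
\begin{aligned}
\dot{\mathbf X}_a&=\mathbf v_a+\frac{\partial I_a}{\partial\mathbf P_a},&
\dot{\mathbf P}_a&=-\frac{\partial I_a}{\partial\mathbf X_a},\\
\dot\theta_{aj}&=\mu_{aj}-\frac{v_a^2}2+\frac{\partial I_a}{\partial N_{aj}},&
\dot N_{aj}&=-\frac{\partial I_a}{\partial\theta_{aj}},
\end{aligned} \tag{9}
$$

*up to remainders whose absolute values have integrals over $[0,t]$ at most $C\delta^2(1+t)$.*

The junction model of Ref. [4] is the leading part of Eq. (9). The one-dimensional scalar form of Eq. (9) appears in Ref. [12], and Steps 1 and 3 below follow the scheme used there. The long time interval comes from a different Lyapunov functional.

### A. Number of quasiparticles

The usual functional is the energy of the excitations, measured in the rest frame of a droplet and from its chemical potentials. Two unequal droplets define different energies, and interpolating between them produces errors. They agree, however, on the *number* of excitations far from both. We now construct this number.

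**Lemma 2.** *For $\mathbf N\in\mathcal O$, with $\mathcal O$ small enough, there is a symmetric real-linear operator $K$ on $L^2$, of class $C^1$ in $\mathbf N$, such that:*

*(a) $K:L^2\to H^1$ and $e^{\gamma|x|}Ke^{\gamma|x|}:L^2\to L^2$ are bounded.*

*(b) $\|\xi\|^2+\langle\xi,K\xi\rangle$ is conserved by $i\partial_t\xi=\mathcal L\xi$.*

*(c) $\|\xi\|^2+\langle\xi,K\xi\rangle\ge c\|\xi\|^2$ on $\mathcal X$.*

*Proof.* Pass to $\hat\xi=(\xi,\bar\xi)$ in $L^2(\mathbb R^3;\mathbb C^4)$, with Hermitian product $(\cdot,\cdot)$, and let $\tau=\mathrm{diag}(1,-1)$. The linearized equation becomes $i\partial_t\hat\xi=\mathcal B\hat\xi$, where

$$
\mathcal B=\tau\hat{\mathcal L}=\mathcal B_0+\mathcal W,\qquad
\mathcal B_0=\tau\big(-\tfrac12\nabla^2-\mathrm{diag}(\mu_j)\big),
$$

and $\mathcal W$ is a matrix potential of size $O(e^{-2\gamma'|x|})$. The flow preserves $(\psi',\tau\psi)$.

The ten tangent vectors of the droplet family span an invariant space on which $\mathcal B^2=0$ and this form is nondegenerate. Its $\tau$-orthogonal complement is the complexification $\hat{\mathcal X}$ of $\mathcal X$, which is also invariant. Let $\Pi$ be the corresponding projection onto $\hat{\mathcal X}$.

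The operator $\mathcal B$ is Fredholm of index zero, and it is injective on $\hat{\mathcal X}$ by Lemma 1(c). It is therefore invertible there. On $\hat{\mathcal X}\cap H^1$ its inverse is bounded and symmetric for the scalar product $(\psi',\hat{\mathcal L}\psi)$. So $\mathcal B$ is self-adjoint on that space and has a gap around zero.

Choose $\kappa>0$ inside the gap, with $2|\mu_j|-2\kappa>\gamma^2$. Outside the spectrum of $\mathcal B_0$, the spectrum of $\mathcal B$ on $L^2$ consists of eigenvalues. Eigenvectors with nonzero eigenvalue lie in $\hat{\mathcal X}\cap H^1$. Hence

$$
\rho(y)=(\mathcal B-\kappa-iy)^{-1}
$$

exists for all real $y$. Its norm is $O((1+|y|)^{-1})$, because $\mathcal W$ is bounded. With $\rho_0$ defined in the same way from $\mathcal B_0$, put

$$
S=\tau+\frac1\pi\int_{\mathbb R}(\rho-\rho_0)\,dy
=\tau-\frac1\pi\int_{\mathbb R}\rho_0\,(\mathcal W-\mathcal W\rho\mathcal W)\,\rho_0\,dy . \tag{10}
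$$

Define $K$ by $\|\xi\|^2+\langle\xi,K\xi\rangle=\frac12\mathrm{Re}(\hat\xi,\tau S\hat\xi)$.

(a) The entries of $\rho_0$ are convolutions with $\pm e^{-k|x|}/2\pi|x|$, where $\mathrm{Re}\,k-\gamma\ge c(1+|y|)^{1/2}$. Young's inequality bounds $e^{\pm\gamma|x|}\rho_0e^{\mp\gamma|x|}$ by $C(1+|y|)^{-1}$. The middle factor in Eq. (10) absorbs both weights. Also, $\rho_0$ and its adjoint map $L^2$ to $H^1$ with norm $O((1+|y|)^{-1/2})$. The integral thus converges in both required norms. It can be differentiated in $\mathbf N$, because $\partial\rho=-\rho(\partial\mathcal B)\rho=O(y^{-2})$, and likewise for $\rho_0$.

(b) For real $E\ne\kappa$, the integral $\pi^{-1}\int_{-Y}^Y(E-\kappa-iy)^{-1}dy$ converges boundedly to $\mathrm{sgn}(E-\kappa)$. Since $\mathrm{sgn}(\mathcal B_0-\kappa)=\tau$, the operator $S$ is the strong limit of $\pi^{-1}\int_{-Y}^Y\rho\,dy$. It therefore commutes with the flow.

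(c) On $\hat{\mathcal X}\cap H^1$ the spectral theorem gives $S=\mathrm{sgn}\,\mathcal B$. Hence $S^2=1$ there, and

$$
n(\psi',\psi):=(\psi',\tau S\psi)=(\psi',\hat{\mathcal L}|\mathcal B|^{-1}\psi)
$$

is Hermitian and nonnegative. These properties extend to $\hat{\mathcal X}$ by density. For $\psi\in\hat{\mathcal X}$ take $\psi'=S\Pi\tau\psi$, so that $n(\psi,\psi')=\|\psi\|^2$. The Cauchy-Schwarz inequality gives

$$
\|\psi\|^4\le n(\psi,\psi)\,n(\psi',\psi')\le C\,n(\psi,\psi)\|\psi\|^2 ,
$$

which proves (c). ∎

### B. Proof of Theorem 1

*Step 1: equations for the parameters.* We have

$$
\langle W_a,i\,dW_a\rangle=\mathbf P_a\cdot d\mathbf X_a+\sum_jN_{aj}\,d\theta_{aj}.
$$

So the parameters are canonical, and the matrix $\langle i\partial_lW_a,\partial_kW_a\rangle$ is constant and invertible. The corresponding entries between different droplets are $O(\delta)$. While $\Psi$ is close to $W$ in $L^2$, the implicit function theorem gives a $C^1$ curve $z(t)$ with

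$$
\Psi=W(z)+\xi,\qquad\langle\xi,i\partial_kW_a\rangle=0 \tag{11}
$$

for all twenty parameters. These conditions say that $T_a^{-1}\xi\in\mathcal X$ for each droplet. Initially $|z(0)-z_0|+\|\xi(0)\|\le C\delta$.

Let $m$ be the difference between $\dot z$ and its free value. Put

$$
\Xi=\delta+\|\xi\|+\|\xi\|_6 .
$$

The $H^1$ bound on $\Psi$ gives $\Xi\le C$. Equation (1) becomes

$$
i\partial_t\xi=\big(-\tfrac12\nabla^2+V_L+V_R\big)\xi+\sum_aV_aW_b+\mathcal R-i\,m\cdot\partial W . \tag{12}
$$

Taylor expansion in $\xi$, and in the smaller of $W_L$ and $W_R$, gives the pointwise estimate

$$
\mathcal R=f(\xi)+O\big(|W_L|^2|W_R|^2+|W_L||W_R||\xi|+|\xi|^2+|\xi|^3\big).
$$

We use $\langle\xi,if(\xi)\rangle=0$, interpolation between $L^2$ and $L^6$, and $\int|\xi|^4\le\|\xi\|\|\xi\|_6^3$. They give

$$
\|\mathcal R\|_{6/5}\le C\Xi^2,\qquad|\langle\xi,i\mathcal R\rangle|\le C\|\xi\|\,\Xi^2 . \tag{13}
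$$

Now differentiate the constraints (11) in time. By Eq. (5), $(-\frac12\nabla^2+V_a-iD)\partial_kW_a$ is $i$ times a tangent vector, so it is orthogonal to $\xi$. What remains is

$$
\langle i\,m_a\cdot\partial W_a,\partial_kW_a\rangle
=\langle V_aW_b,\partial_kW_a\rangle+O\big(\Xi^2+(\delta+\|\xi\|)|m|\big).
$$

The first term on the right equals $\frac12\partial_kI_a$. Let $m^0=O(\delta)$ solve this system without its remainder. Its components are the derivatives of $I_a$ displayed in Eq. (9). For small $\|\xi\|$ we obtain

$$
|m-m^0|\le C\Xi^2 . \tag{14}
$$

*Step 2: the $L^6$ norm.* By Eqs. (12) and (14), $(i\partial_t+\frac12\nabla^2)\xi$ is the sum of two terms. One has $L^2$ norm at most $C\Xi$. The other is $O(|\xi|^4)$ and has $L^{5/4}$ norm at most $C\|\xi\|_5^4\le C\Xi$.

Apply the endpoint Strichartz estimate [18], with sources in $L^1_tL^2_x$ and $L_t^{20/11}L_x^{5/4}$, on an interval $J$ of length at most one. Hölder's inequality in time gives

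$$
\|\Xi\|_{L^2(J)}\le C\big(\delta+\sup_J\|\xi\|\big)+C|J|^{1/20}\|\Xi\|_{L^2(J)} .
$$

Taking $|J|$ small and summing over intervals,

$$
\int_0^t\Xi^2\,dt'\le C(1+t)\Big(\delta+\sup_{[0,t]}\|\xi\|\Big)^2 . \tag{15}
$$

*Step 3: deformation of one droplet by the tail of the other.* Put $F_a=V_aW_b-i\,m_a^0\cdot\partial W_a$. We construct $w_a(z)$ with

$$
iDw_a=\big(-\tfrac12\nabla^2+V_a\big)w_a+F_a+O_{L^2}(\delta^2), \tag{16}
$$

$$
\|e^{\gamma|x-\mathbf X_a|}w_a\|+\|w_a\|_{H^1}+\|\partial_zw_a\|\le C\delta . \tag{17}
$$

The definition of $m^0$ means that $iT_a^{-1}F_a\in\mathcal X$. Moreover, $F_a$ is real-linear in $W_b$. Therefore

$$
\tau\,\widehat{T_a^{-1}F_a}=\sum_{j,\pm}e^{\pm i\phi_j}h_{j\pm},\qquad h_{j\pm}\in\hat{\mathcal X},
$$

where $h_{j\pm}$ does not depend on the phases. By Lemma 1(a), $h_{j\pm}$ is $O(\delta)$ in $L^2$ with the weight $e^{\gamma|x|}$. The same holds for its first parameter derivatives and for their gradients in $\mathbf R$.

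Let $\omega_j=D\phi_j$, and note that $D\omega_j=0$. If $\mathcal O$ is small, then $|\omega_j|<\kappa$, and $\mathcal G_{j\pm}=(\mathcal B\pm\omega_j)^{-1}$ is bounded from $\hat{\mathcal X}$ to $H^2$. It preserves the exponential weight, because $\mathcal Gh=(\mathcal B_0\pm\omega_j)^{-1}(h-\mathcal W\mathcal Gh)$. Define

$$
\widehat{T_a^{-1}w_a}=-\sum_{j,\pm}e^{\pm i\phi_j}\big(\mathcal G_{j\pm}h_{j\pm}+i\,\mathcal G_{j\pm}^2Dh_{j\pm}\big).
$$

Conjugation exchanges the two signs, so the right side has the form $(g,\bar g)$. The bounds (17) follow from those on $h$ and $\mathcal G$. Substitution, using Eq. (5), leaves only the terms $\mathcal G^2D^2h$ as a residual in Eq. (16). On $h$ the derivative $D$ acts as $(\mathbf v_R-\mathbf v_L)\cdot\nabla_{\mathbf R}$, so this residual is $O(\delta^2)$.

*Step 4: the Lyapunov functional.* Let $\zeta=\xi-w_L-w_R$. Equations (12), (14), (16) and (17) give

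$$
i\partial_t\zeta=\big(-\tfrac12\nabla^2+V_L+V_R\big)\zeta+\mathcal R+\mathcal R',\qquad\|\mathcal R'\|\le C\Xi^2 .
$$

With $K_a=T_aK(\mathbf N_a)T_a^{-1}$, define

$$
\mathcal N(\zeta)=\|\zeta\|^2+\langle\zeta,K_L\zeta\rangle+\langle\zeta,K_R\zeta\rangle . \tag{18}
$$

To bound $\mathcal N$ from below, let $\xi_a$ be the restriction of $\xi$ to the half-space nearer to $\mathbf X_a$. By Lemma 2(a),

$$
\mathcal N(\xi)=\sum_a\big(\|\xi_a\|^2+\langle\xi_a,K_a\xi_a\rangle\big)+O(\delta^{1/2}\|\xi\|^2).
$$

Each $\xi_a$ satisfies the constraints of droplet $a$ up to $O(\delta^{1/2}\|\xi\|)$. Lemma 2(c) thus gives $\mathcal N(\xi)\ge c\|\xi\|^2$, and by Eq. (17)

$$
\mathcal N(\zeta)\ge\tfrac c2\|\xi\|^2-C\delta^2 . \tag{19}
$$

By Eq. (5), the conservation law of Lemma 2(b) is the identity

$$
2\langle\zeta,-iV_a\zeta\rangle+2\big\langle K_a\zeta,-i(-\tfrac12\nabla^2+V_a)\zeta\big\rangle+\langle\zeta,(DK_a)\zeta\rangle=0 .
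$$

Using it once for each droplet, we find

$$
\frac{d\mathcal N}{dt}=\sum_a\Big[2\langle K_a\zeta,-iV_b\zeta\rangle+\langle\zeta,(m\cdot\partial K_a)\zeta\rangle\Big]
+2\big\langle(1+K_L+K_R)\zeta,-i(\mathcal R+\mathcal R')\big\rangle .
$$

Lemma 2(a) gives $\|V_bK_a\|\le C\delta$. It also gives $\|\partial K_a\|\le C$, because the commutators of $K$ with $\nabla$ and $x$ are bounded. For the terms containing $\mathcal R$ we use Eq. (13), together with $\|K_a\zeta\|_6\le C\|\zeta\|$ and $\|w_a\|_6\le C\delta$. Altogether,

$$
\Big|\frac{d\mathcal N}{dt}\Big|\le C(\delta+\|\xi\|)\,\Xi^2 . \tag{20}
$$

Suppose $\|\xi\|\le B\delta$ on $[0,t]$, with $B\ge1$. Equations (15), (19) and (20) imply

$$
\|\xi(t)\|^2\le C\delta^2+CB^3\delta^3(1+t),
$$

with $C$ independent of $B$. Choose $B^2\ge4C$, and then $c$ small. The right side is below $B^2\delta^2/2$ for $t\le c/\delta$, so Eq. (8) follows by continuity. Equations (14) and (15) then bound the remainders in Eq. (9). ∎

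## VI. Coherent dynamics

### A. Ponderomotive potential

We turn to droplets whose relative phase rotates. Let $\ell\to\infty$, and let $\lambda=\lambda(\ell)$ tend to a stable value $\lambda_0$. Fix $0<\eta<\alpha\le1/3$ and put

$$
\varepsilon=e^{-\lambda\ell},\qquad\omega=\varepsilon^\alpha,\qquad u=\varepsilon/\omega\le\omega^2 .
$$

Here $\omega$ is the Josephson frequency and $u$ is the scale of the velocities.

Write $p=(\mathbf P_L,\mathbf P_R,\mathbf N_L,\mathbf N_R)$. Let $p^0$ describe two balanced droplets at rest, with chemical potentials $\mu_{R,L}=-\lambda^2/2\pm\omega/2$. We take initial states with

$$
\|\Psi(0)-W(z_0)\|\le\varepsilon,\qquad\|\Psi(0)\|_{H^1}\le C_0,\qquad|p_0-p^0|\le u,\qquad R_0>\ell . \tag{21}
$$

Introduce $\phi=(\phi_1+\phi_2)/2$, $\chi=(\phi_1-\phi_2)/2$ and $\Delta\mu_j=\mu_{Rj}-\mu_{Lj}$. The relative coordinates and velocities are

$$
\Theta=(\mathbf R,\phi,\chi),\qquad
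Y=\Big(\mathbf v_R-\mathbf v_L,\ \frac{\Delta\mu_1+\Delta\mu_2}2-\omega,\ \frac{\Delta\mu_1-\Delta\mu_2}2\Big).
$$

In these variables $\mathcal U=-2U\cos\phi\cos\chi$. By Lemma 1(b), the leading acceleration in Eq. (9) is

$$
\Phi_0=-M^{-1}\nabla_\Theta\,\mathcal U,\qquad M^{-1}=\frac2N\,\mathrm{diag}(1,1,1,-\sigma^2,\sigma_H^2). \tag{22}
$$

Let $V_{\rm pon}$ be the average over $\phi$ of $\nabla\mathcal U\cdot M^{-1}\nabla\mathcal U/2\omega^2$. Explicitly,

$$
V_{\rm pon}=\frac{2U(R)^2}{N\omega^2}\left\{\Big[\Big(\lambda+\frac1R\Big)^2-\sigma^2\Big]\cos^2\chi+\sigma_H^2\sin^2\chi\right\}. \tag{23}
$$

The energy of the slow motion is

$$
H(\Theta,Y)=\frac N4|Y_{\mathbf R}|^2+\frac N{4\sigma_H^2}Y_\chi^2+V_{\rm pon}(\Theta).
$$

For the initial state we define $H_0=H\big(\Theta_0,\,Y_0+\partial_\phi\Phi_0(\Theta_0)/\omega\big)$.

We write $O^*(x)$ for a quantity bounded by $C_\nu\varepsilon^{-\nu}x$ for every $\nu>0$. In a differential equation, it means that the integral of the absolute value over $[0,t]$ obeys this bound multiplied by $1+t$.

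**Theorem 2.** *Let $\Psi$ solve Eq. (1) with data (21). For $t\le\varepsilon^{-1+\eta}$, and as long as $R>\ell-1$, we have $\|\Psi-W(z)\|=O^*(\varepsilon)$ and $|p-p^0|=O(u)$. There are variables*

$$
\bar\Theta=\Theta+O^*(\omega),\qquad\bar Y=Y+\partial_\phi\Phi_0/\omega+O^*(u\omega)
$$

*which satisfy*

$$
\dot{\bar\Theta}=\omega e_\phi+\bar Y+O^*(u\omega),\qquad
\dot{\bar Y}=-M^{-1}\nabla V_{\rm pon}(\bar\Theta)+O^*(u^2\omega), \tag{24}
$$

*where $e_\phi$ is the unit vector along $\phi$. Moreover,*

$$
H(\bar\Theta,\bar Y)=H_0+O^*(u^2\varepsilon^\eta). \tag{25}
$$

*Proof.* We apply Theorem 1 with $\ell-1$ in place of $\ell$ and with $\gamma$ arbitrarily close to $\lambda_0$. The curve $z(t)$ is fixed by Eq. (11) and does not depend on $\gamma$.

Assume for now that $|Y|\le Bu$, with $B$ a large constant. The conservation laws and Eq. (8) keep $\mathbf N_L+\mathbf N_R$ and $\mathbf P_L+\mathbf P_R$ constant up to $O^*(\varepsilon)$. By Lemma 1(b), these sums and $Y$ are local coordinates for $p$. Hence $|p-p^0|=O(u)$, and $z$ is admissible.

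Equation (9) now gives

$$
\dot\Theta=\omega e_\phi+Y+O^*(\varepsilon),\qquad
\dot Y=\Phi(\Theta,p)+O^*(\varepsilon^2),\qquad\dot p=O^*(\varepsilon),
$$

where $\Phi$ is built from the exact $I_a$. By Sec. IV, $\partial_\phi^2\Phi=-\Phi$, and $\Phi$ is $O^*(\varepsilon)$ with two derivatives. The point $p$ is within $O(\omega)$ of a pair of identical balanced droplets at rest. So $\Phi=\Phi_0+O^*(\varepsilon\omega)$, and the same holds for the gradient in $\Theta$.

We carry out Kapitza's averaging [19] with remainders. Put $\Phi'=\partial_\phi\Phi$ and $Y_1=Y+\Phi'/\omega$. The terms of order $\varepsilon$ cancel exactly, and

$$
\dot Y_1=\Gamma+O^*(u^2\omega),\qquad
\Gamma(\Theta,Y_1,p)=\frac{(Y_1\cdot\nabla)\Phi'}\omega-\frac{(\Phi'\cdot\nabla)\Phi'}{\omega^2}=O^*(u^2).
$$

The first term of $\Gamma$ has zero mean over $\phi$. In the second, $\Phi'$ is $\Phi$ shifted by a quarter period. Since

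$$
(\Phi_0\cdot\nabla)\Phi_0=\tfrac12M^{-1}\nabla\big(\nabla\mathcal U\cdot M^{-1}\nabla\mathcal U\big),
$$

the mean of $\Gamma$ is $-M^{-1}\nabla V_{\rm pon}+O^*(u^2\omega)$.

Let $\Lambda$ be the zero-mean primitive in $\phi$ of the oscillating part of $\Gamma$, and set

$$
\bar Y=Y_1-\Lambda/\omega,\qquad\bar\Theta=\Theta+\Phi/\omega^2 .
$$

These corrections have the stated sizes because $u\le\omega^2$. The derivatives of $\Lambda$ are $O^*(u^2)$ in $\Theta$ and $p$, and $O^*(u)$ in $Y_1$. Thus $\dot\Lambda/\omega$ cancels the oscillating part of $\Gamma$ up to $O^*(u^3/\omega)=O^*(u^2\omega)$. Replacing $\Theta$ by $\bar\Theta$ in $\nabla V_{\rm pon}$ costs the same amount. Also $\dot{\bar\Theta}=\omega e_\phi+Y_1+O^*(\varepsilon)$, and $\varepsilon=u\omega$. This proves Eq. (24).

The potential does not depend on $\phi$. Equation (24) therefore gives $\dot H=O^*(u^2\varepsilon)$ and $\dot{\bar Y}_\phi=O^*(u\varepsilon)$. Integration yields Eq. (25) and shows that $\bar Y_\phi$ changes by $o(u)$.

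Both kinetic terms of $H$ are positive, and $V_{\rm pon}=O(u^2)$. Hence $|Y|\le Cu$ for large $\ell$, with $C$ independent of $B$. Choosing $B>C$ removes the assumption by continuity. ∎

At $R=\ell+O(1)$ the remainders in Eq. (24) are exponentially small compared with the scale of the mean force. Equation (23) is thus the asymptotically exact ponderomotive potential.

The potential of Ref. [4] corresponds, up to a numerical factor, to the term $(\lambda+1/R)^2$, which comes from the micromotion of the positions. The atom numbers have a micromotion too. Its energy is of the same order, and it is negative because $d\mu/dN<0$. The last term of Eq. (23) comes from the hard mode.

For $\chi=0$ the force is repulsive if $\sigma\le\lambda$. It is attractive at large distances if $\sigma>\lambda$, that is, if

$$
N\,|d\mu/dN|>2|\mu| . \tag{26}
$$

Both cases occur. By Sec. II, $N'$ has a largest zero $\lambda_c$, and the branch $\lambda_c<\lambda<1$ is stable. Along it, Eq. (3) shows that $\sigma-\lambda$ passes continuously from $+\infty$ to $-1$.

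The ratio $\sigma^2/\lambda^2$ is also the single parameter of the one-dimensional equations of Ref. [5]. In one dimension the term $1/R$ is absent, and the integrable cubic equation has $\sigma=\lambda$. The mean force then vanishes, in agreement with the exact periodic two-soliton solutions.

### B. Droplet molecule

In three dimensions the term $1/R$ allows repulsion at short distances to coexist with attraction at long ones. Let $\lambda_*$ be the first zero of $\sigma-\lambda$ above $\lambda_c$. For every $\ell$, choose $\lambda\in(\lambda_c,\lambda_*)$ with

$$
\sigma-\lambda=1/\ell . \tag{27}
$$

Such a $\lambda$ exists by continuity, and it tends to the stable value $\lambda_*$ as $\ell\to\infty$. For bounded $s=2\lambda(R-\ell)$ and $\chi=0$, Eq. (23) becomes

$$
V_{\rm pon}=-E_b\,s\,e^{1-s}\,[1+O(1/\ell)],\qquad E_b=\frac{2U(\ell)^2}{eN\omega^2\ell^2}. \tag{28}
$$

This is a well of depth $E_b$, with its minimum near $R=\ell+1/(2\lambda)$.

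**Theorem 3.** *Let $\ell$ be large and let $\lambda$ be chosen as in Eq. (27). Every solution of the eGP equation with data (21) and $H_0\le-\frac23E_b$ satisfies*

$$
\ell<R(t)<\ell+\frac2\lambda,\qquad|\sin\chi(t)|\le\frac2{\sigma_H\ell},\qquad\|\Psi(t)-W(z(t))\|=O^*(\varepsilon)
$$

*for all $0\le t\le\varepsilon^{-1+\eta}$. These data contain a nonempty open subset of $H^1(\mathbb R^3;\mathbb C^2)$, provided $C_0$ is large enough.*

*Proof.* The depth $E_b$ is of order $u^2/\ell^4$, so the remainder in Eq. (25) is $o(E_b)$. As long as $R>\ell-1$, we therefore have

$$
V_{\rm pon}(\bar\Theta)\le H(\bar\Theta,\bar Y)\le-E_b/2 .
$$

For $R\le\ell$ the potential is nonnegative. For $R>\ell$,

$$
\sigma^2-\Big(\lambda+\frac1R\Big)^2=\Big(\frac1\ell-\frac1R\Big)\Big(2\lambda+\frac1\ell+\frac1R\Big)\le\frac s{\ell^2}\Big(1+\frac1{\lambda\ell}\Big), \tag{29}
$$

and $U(R)^2\le U(\ell)^2e^{-s}$. Hence $\bar s\,e^{1-\bar s}\ge0.49$ for large $\ell$, which forces $0.2<\bar s<3$.

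Since $V_{\rm pon}<0$, Eq. (29) also gives $\sigma_H^2\sin^2\bar\chi\le3\ell^{-2}[1+1/(\lambda\ell)]$. The bounds on $R$ and $\chi$ follow from $\Theta=\bar\Theta+O^*(\omega)$. In particular $R$ never reaches $\ell-1$, so Theorem 2 applies on the whole interval.

Finally, take $p_0=p^0$, $\phi_1=\phi_2=0$ and $R_0=\ell+s_0/(2\lambda)$, where $s_0e^{1-s_0}>2/3$. The $\mathbf R$ and $\chi$ components of $\partial_\phi\Phi_0$ vanish there, so $H_0=V_{\rm pon}<-\frac23E_b$ for large $\ell$. Every state in the $H^1$ ball of radius $\varepsilon$ around $W(z_0)$ then satisfies the hypotheses. ∎

For the state $W(z_0)$ of this example, Eqs. (24) and (28) show that the separation follows, on bounded intervals of $\Omega t$ and as $\ell\to\infty$,

$$
\ddot s=\Omega^2(1-s)e^{1-s},\qquad\Omega=\frac{4\lambda U(\ell)}{\sqrt e\,N\omega\ell}. \tag{30}
$$

Thus $\Omega$ is the frequency of small vibrations of the molecule. The interval in Theorem 3 contains of order $\varepsilon^{\eta-\alpha}/\ell^2$ periods, a number that grows exponentially with the bond length.

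The initial phase matters. If the droplets are released from rest with $\phi_1=\phi_2=\phi_0$, then

$$
H_0=V_{\rm pon}+\frac{4U'(R_0)^2\sin^2\phi_0}{N\omega^2}.
$$

In the well, this is negative only if $\phi_0$ lies within $O(1/\ell)$ of $0$ or $\pi$.

The threshold atom number can be estimated with a profile of fixed shape and variable amplitude and width. This estimate is not rigorous and is not used above. If $k$ is the ratio of kinetic to Lee-Huang-Yang energy, stationarity gives $N\propto k\,[2/3+3/(2k)]^{5/2}$. The energy vanishes at $k=3/2$, while $\sigma=\lambda$ at $32k^2-12k=81$, where $N$ is smaller by a factor $0.92$.

The energy is known to vanish at $N/2=22.55$, and droplets exist for $N/2>18.65$ [1]. The threshold should therefore lie near $N/2\approx21$, among the metastable droplets. The repelling pair simulated in Ref. [4] has a mean $N/2$ of $22.85$, which is consistent with this estimate.

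## VII. Conclusions

We derived the two-component junction equations from the eGP equation, with error bounds, for arbitrary phases and for almost the square of the collision time. On this time scale the alternating Josephson current produces the potential (23). It repels large droplets and attracts those satisfying Eq. (26). Near the boundary between these regimes it binds two droplets at a distance close to $1/(\sigma-\lambda)$ and locks their two relative phases.

The results are asymptotic in the separation, and we have not estimated how large $\ell$ must be. Theorem 3 gives a lower bound on the lifetime and does not assert binding for all time. We treated a symmetric mixture, without three-body losses or quantum diffusion of the phases. In the regime covered by the proof the well is exponentially shallow, so whether the molecule persists at experimentally useful separations remains open.
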